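\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Testing periodic continued fractions]{Testing periodic
continued fractions in the sense of Klein: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it AMS Subject Classification:} primary 11J70, secondary 11Y16, 52B20.}
\keywords{Multidimensional continued fractions, sails, local convexity,
empty pyramids}

\begin{document}

\begin{abstract}
A sail of a periodic continued fraction in the sense of Klein is
determined by finitely many faces, which form a fundamental domain.
O.~N.~Karpenkov proved that seven conditions certify a conjectured
fundamental domain of a two-dimensional sail, and that for a domain with
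$N$ faces they can be tested in $O(N^4)$ operations. We give a short
proof of both statements. Its geometric part rests on the choice of a
minimal element in a finite set of pyramids. Its arithmetic part needs no
classification of empty pyramids. The proof lowers the bound to $O(N^2)$
and shows that two of the seven conditions follow from the others; for
one of them this was conjectured by Karpenkov. All the lemmas hold in
every dimension. We end with a two-parameter example.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction, notation, and earlier results}

The purpose of this paper is to give a simple proof of the main result of
O.~N.~Karpenkov's article~\cite{Kar}, on the verification of fundamental
domains of periodic sails. Sails were introduced by F.~Klein~\cite{Kle}
as a geometric form of continued fractions. Their theory is presented in
the book~\cite{Book}. For an application to universal quadratic forms see
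the work of V.~Kala and S.~H.~Man~\cite{KM}.

\subsection{Periodic sails and their fundamental domains}

Fix an operator $A\in SL(n+1,\Z)$, $n\ge1$, whose characteristic
polynomial is irreducible over $\mathbb Q$ and has only real roots. Let
$x_0,\dots,x_n$ be the coordinates in an eigenbasis, and let $O$ be the
origin. The {\it walls} $x_i=0$ cut $\R^{n+1}$ into open {\it orthants}.
For an orthant $K$, let $P_K$ be the convex hull of its integer points.
The boundary $\Sigma_K$ of $P_K$ is the {\it sail} of $K$. Its
{\it faces} are the nonempty intersections of $P_K$ with supporting
hyperplanes.

Let $\Gamma$ be the group of operators in $SL(n+1,\Z)$ that commute with
$A$ and have positive eigenvalues (it is denoted by $\overline\Xi(A)$
in~\cite{Kar}). Its elements are diagonal in the eigenbasis and preserve
each sail. A {\it fundamental domain} of a sail is a set of
representatives for the $\Gamma$-orbits of its faces.

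We use three standard facts.

\smallskip
(S1) {\it No nonzero rational vector lies on a wall, and no nonzero
rational linear form vanishes at an eigenvector.} Otherwise $A$ would
have a nontrivial rational invariant subspace.

\smallskip
(S2) {\it The sail $\Sigma_K$ lies in $K$, and each ray from $O$ in $K$
meets it exactly once.} Indeed, $|x_0\cdots x_n|$ is proportional to
$|\det(x,Ax,\dots,A^nx)|$. So $P_K$ lies in a closed convex set
$\{x\in K:|x_0\cdots x_n|\ge c\}$ with $c>0$. Moreover,
$\overline{P_K}+K$ lies in the interior of $P_K$, because the integer
points of $K$ form a semigroup and their directions are dense in $K$.

\smallskip
(S3) {\it The projection $\Sigma_K\to\Sigma_K/\Gamma$ is the universal
covering of an $n$-dimensional torus, with group $\Gamma$.} Indeed, the
functions $\log|x_i/x_0|$ identify $\Sigma_K$ with $\R^n$. By Dirichlet's
unit theorem $\Gamma$ becomes a lattice of translations of rank $n$.

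\subsection{Known methods for constructing and testing sails}

The construction of fundamental domains for groups of units goes back to
T.~Shintani~\cite{Shi}. For sails, J.-O.~Moussafir~\cite{Mou} proposed to
guess the faces from an approximation and to verify them afterwards.
Karpenkov~\cite{Kar} adapted this approach to periodic sails. His main
result, for $n=2$, is the following (\cite[Theorems~4.1 and~4.3]{Kar};
the conditions are recalled in Section~1).

\smallskip
{\it A set of $N$ faces that satisfies conditions $1)$--$7)$ is a
fundamental domain of a sail. These conditions can be tested in at most
$CN^4$ operations on integers, where $C$ is an absolute constant.}
\smallskip

We know of no proof other than the one in~\cite{Kar}. There one first
shows that the surface formed by all translates of the faces projects
bijectively onto the set of rays of an orthant. One then proves its
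convexity by means of plane sections. The count of operations depends on
the classification of completely empty lattice pyramids, which is the
subject of a separate paper~\cite{Pyr}. The general convexity criteria of
J.~van Heijenoort~\cite{Hei}, K.~Mehlhorn et al.~\cite{Meh}, and
K.~Rybnikov~\cite{Ryb} also need more than convex dihedral angles, namely
a condition at the vertices or a test with a ray.

We bring in the emptiness of the pyramids at the start, and show directly
that each conjectured polygon is a face of a sail. Bijectivity and
convexity then need no separate proof. A short covering argument remains,
whose purpose is to show that no orbit is represented twice. The
classification is replaced by one elementary lemma.

Several ingredients are borrowed. The descent along a segment in
Lemma~\ref{descent} is modelled on the proof of B.~Delaunay's lemma on
empty spheres~\cite{Del} and on the passage to neighbouring cones in
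G.~Voronoi's reduction theory~\cite{Vor}. Our observation is that, when
applied to pyramids, it requires neither a tiling known in advance nor
that the faces stay in one orthant. Coverings are used in~\cite{Kar}, and
the degree of a map of tori is used for a similar purpose by F.~Diaz y
Diaz and E.~Friedman~\cite{DF}. Lemma~\ref{simplex} is an algorithmic
relative of J.~Lawrence's finiteness theorem for subgroups of a torus
that avoid an open set~\cite{Law}, which A.~Borisov applied to toric
singularities~\cite{Bor}. We prove it directly. The proof branches on
short dual vectors, in the spirit of H.~W.~Lenstra~\cite{Len}, and uses a
positive trigonometric kernel, as H.~Bohr and B.~Jessen did for
Kronecker's theorem~\cite{BJ}.

\subsection{Plan of the paper}

Section~1 contains the seven conditions and the statements. In Section~2
we prove that the test is correct, and in Section~3 we count the
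operations. Section~4 treats an example and is not needed for the proofs.

\section{Description of the test and the main results}

\subsection{The seven conditions}

Polytopes are convex and compact; they are {\it integer} if their vertices
are. A {\it side} of a polytope is a face of codimension one. For a
polytope $F$, let $\widehat F$ be the convex hull of $F$ and $O$. Suppose
that $\dim F=n$ and that the hyperplane of $F$ misses $O$. Then $\ell_F$
denotes the linear form equal to $1$ on $F$. The pyramid $\widehat F$ is
{\it empty} if all its integer points other than $O$ lie in $F$.

Let $n=2$. A {\it candidate} consists of a basis $B_1,B_2$ of $\Gamma$, a
set $D$ of $N$ integer points, segments and polygons in $\R^3$, and a
list of gluings $E\to gE$ between sides of these polygons, with
$g\in\Gamma$. Polygons are given by their vertices in cyclic order. The
conditions of~\cite{Kar} are as follows.

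\begin{itemize}
\item[1)] The polygons of $D$, with their sides and vertices, form a cell
decomposition of a closed disk $\overline D$, and every member of $D$ is
one of the cells.

\item[2)] The gluings match the boundary edges of $\overline D$ in pairs,
and $B_1$, $B_2$ are among the gluing operators. The resulting surface
$T$ is a torus, and each cell of $T$ comes from exactly one member
of~$D$.
\end{itemize}

Thus a polygon $F\in D$ has a {\it neighbour} $F'$ across each side $E$.
If $E$ is an interior edge, $F'$ is the second polygon of $D$ at $E$. If
$E$ is glued to the side $gE$ of $G\in D$, then $F'=g^{-1}G$.

\begin{itemize}
\item[3)] The plane of each polygon $F\in D$ misses $O$, that is, its
integer distance from $O$ is positive.

\item[4)] The pyramid $\widehat F$ over each polygon $F\in D$ is empty.

\item[5)] The dihedral angles are convex (``well-placed''
in~\cite{Kar}): if $F'$ is the neighbour of $F$ across $E$, then
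$\ell_{F'}>1$ on $F\setminus E$.

\item[6)] The star of each vertex $x$ is regular. The star consists of
the successive neighbours met in one turn around the corresponding vertex
of $T$. It is regular if, for all large integers $j$, the ray from $O$
through $x+u/j$ meets it exactly once, counting multiplicity. Here $u$ is
a fixed coordinate vector.

\item[7)] The vertices of $D$ lie in one orthant.
\end{itemize}

In~\cite{Kar} the gluings are those defined by $B_1$ and $B_2$. In that
case their list need not be supplied: one finds it by comparing the
boundary edges with their images, within the bound stated below.

\subsection{Statement of the results}

An {\it operation} is an addition, a multiplication or a comparison of
two integers, or the computation of their greatest common divisor.

\begin{theorem}\label{count}
One can decide whether a candidate satisfies conditions $1)$--$7)$ in at
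most $CN^2$ operations, of which at most $CN$ are greatest common
divisors. Here $C$ is an absolute constant.
\end{theorem}

\begin{theorem}\label{correct}
Let a candidate satisfy $1)$ and $2)$. Then $D$ is a fundamental domain
of a sail of $A$ if and only if $3)$, $4)$ and $5)$ hold. In this case
$6)$ and $7)$ hold as well.
\end{theorem}

These theorems contain Theorems~4.1 and~4.3 of~\cite{Kar}. The second one
also proves Conjecture~2 of that paper, according to which 7) follows
from 1)--6). Both rest on the following criterion, valid for every $n$.

\begin{theorem}\label{local}
Let $\F$ be a family of $n$-dimensional integer polytopes in $\R^{n+1}$
that belong to finitely many $\Gamma$-orbits. Suppose that for every
$F\in\F$:
\begin{itemize}
\item[(a)] the hyperplane of $F$ misses $O$;
\item[(b)] the pyramid $\widehat F$ is empty;
\item[(c)] each side $E$ of $F$ lies in some $F'\in\F$ such that
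$\ell_{F'}>1$ on $F\setminus E$.
\end{itemize}
Then every $F\in\F$ is a face of the sail of some orthant $K$, and the
members of $\F$ that lie in $K$ cover this sail.
\end{theorem}

\begin{remark}
Our count of operations is the one used in~\cite{Kar}. The statement
there names only additions, multiplications and comparisons, but its
proof charges a constant for each greatest common divisor (Lemmas~4.8
and~4.11). Some such convention is needed even to test one pyramid. The
pyramid over the triangle $(1,0,0)$, $(0,1,0)$, $(0,k,2)$ is empty
exactly when $k$ is odd, while a bounded number of additions,
multiplications and comparisons gives the same answer for all large $k$.
If the input integers have at most $L$ digits and Euclid's algorithm is
written out, Theorem~\ref{count} gives $O(N^2+NL)$ operations of these
three kinds.
\end{remark}

\section{Correctness of the test}

In the first three subsections $\F$ is a family as in
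Theorem~\ref{local}.

\subsection{Lemma on local finiteness}

\begin{lemma}\label{finite}
A compact subset $S$ of an orthant meets only finitely many of the
pyramids $\widehat F$, $F\in\F$.
\end{lemma}

\begin{proof}
It suffices to consider one orbit. Choose $M,\delta>0$ so that
$|x_i|\le M$ on $\widehat F$ and $|x_i|\ge\delta$ on $S$, for all $i$. If
$g\in\Gamma$ and $g\widehat F$ meets $S$, then all eigenvalues of $g$ are
at least $\delta/M$. Their product is $1$, so they are also bounded
above. Hence $g$ belongs to a bounded set of integer matrices.
\end{proof}

\subsection{Lemma on descent}

\begin{lemma}\label{descent}
Let $F\in\F$ meet an orthant $K$, and let $x\in K$ satisfy
$\ell_F(x)\le1$. Then $x\in\widehat G$ for some $G\in\F$ such that either
$G=F$ or $\ell_G(x)<\ell_F(x)$.
\end{lemma}

\begin{proof}
Join a point of $F\cap K$ to $x$ by a segment $S\subset K$. Among the
finitely many $G\in\F$ whose pyramids meet $S$, choose one with the least
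value of $\ell_G(x)$, taking $G=F$ if possible. We claim that
$x\in\widehat G$.

If not, let $z$ be the point of $S\cap\widehat G$ nearest to $x$. Some
side of $\widehat G$ contains $z$ and has its defining inequality
violated at $x$. This side is not the base $G$, because
$\ell_G(x)\le\ell_F(x)\le1$. So it is $\widehat E$ for a side $E$ of $G$.
Take $G'\supset E$ as in~(c). The form $\ell_{G'}-\ell_G$ vanishes on
$\widehat E$ and is positive on $G\setminus E$, so the inequality in
question is $\ell_{G'}\ge\ell_G$. Hence $\ell_{G'}(x)<\ell_G(x)$. But
$z\in\widehat E\subset\widehat{G'}$, which contradicts the choice of~$G$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{local}}

Let $F\in\F$. By~(a), the points off the walls are dense in $F$. Let $K$
be any orthant that meets $F$. We apply Lemma~\ref{descent} three times.

\smallskip
{\it Step 1. $F$ lies in $P_K$.} The form $\ell_F$ is positive on $K$: if
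$x\in K$ and $\ell_F(x)\le1$, the lemma gives
$\ell_F(x)\ge\ell_G(x)>0$. Suppose that $F$ meets a second orthant. Then
$\ell_F$ is positive there too. For some eigenvector $e$, the closure of
one of these orthants contains $e$ and the closure of the other contains
$-e$. So $\ell_F(e)=0$, contrary to~(S1). Thus $F$ lies in the closure
of $K$. By~(S1) its vertices lie in $K$, and so $F\subset P_K$.

\smallskip
{\it Step 2. $F$ is a face.} Let $x\in K$ be an integer point with
$\ell_F(x)\le1$, and take $G$ from the lemma. By~(b) we have $x\in G$, so
$\ell_G(x)=1\ge\ell_F(x)$. Hence $G=F$ and $x\in F$. It follows that
$\ell_F\ge1$ on $P_K$, with equality exactly on $F$.

\smallskip
{\it Step 3. No face is missing.} Every ray from $O$ in $K$ contains a
point $x\in K$ with $\ell_F(x)\le1$. By the lemma the ray meets some
$G\in\F$, and $G$ is a face of $\Sigma_K$ by Steps~1 and~2. By~(S2) these
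faces cover $\Sigma_K$. \qed

\subsection{Conclusion of the proof of Theorem~\ref{correct}}

Assume 1)--5). The $\Gamma$-images of the polygons of $D$ satisfy (a),
(b), (c), so they are faces of sails. Since $\overline D$ is connected,
it lies in a single sail $\Sigma$. This proves~7).

The inclusion $\overline D\subset\Sigma$ induces a cellular map of tori
$\varphi\colon T\to\Sigma/\Gamma$. A polygon and its neighbour are the
two distinct faces of $\Sigma$ at their common edge. So $\varphi$ is a
local homeomorphism away from the vertices, and hence a branched
covering. Both Euler characteristics are zero, so by the
Riemann--Hurwitz formula there is no branching. A path in $\overline D$
between two points glued by $B_i$ is a loop in $T$, and its image
represents $B_i$ in $\pi_1(\Sigma/\Gamma)=\Gamma$. Thus the covering
$\varphi$ is surjective on fundamental groups, and is therefore a
homeomorphism. By~2), $D$ contains exactly one face from each orbit.
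Moreover, the star of a vertex consists of the faces of $\Sigma$ around
it, each taken once, so 6) follows from~(S2).

Conversely, let $D$ be a fundamental domain of $\Sigma_K$, and let $F$ be
any two-dimensional face of this sail. By~(S2) the plane of $F$ misses
$O$. Since $2F\subset P_K$, we have $\ell_F\ge1$ on $P_K$, with equality
only on $F$. This gives 3) and~4). It also gives 5), since the neighbour
of a polygon $F\in D$ is a face different from $F$. Indeed, $g^{-1}G=F$
with $G\in D$ would force $G=F$, and then $g=1$ by~(S3). \qed

\section{The number of operations}

\subsection{Lemma on integer points in a simplex}

Put
$$
\Delta=\{t\in\R^k:\ t_1,\dots,t_k>0,\ \ t_1+\dots+t_k<1\}.
$$

\begin{lemma}\label{simplex}
Given linearly independent $v_1,\dots,v_k\in\Z^{n+1}$, one can decide
whether $t_1v_1+\dots+t_kv_k$ is an integer point for some $t\in\Delta$
in a number of operations bounded in terms of $n$ alone.
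\end{lemma}

\begin{proof}
For a subgroup $H\subset\Z^k$ put
$$
H^*=\{t\in\R^k:\ \langle m,t\rangle\in\Z\ \text{ for all }m\in H\}.
$$
Let $\Lambda\subset\Z^k$ be generated by the rows of the matrix with
columns $v_1,\dots,v_k$. We must decide whether $\Lambda^*$ meets
$\Delta$. The index of $\Lambda$ in $\Z^k$ is the greatest common divisor
of the $k\times k$ minors of this matrix. An integer vector $m$ lies in
$\Lambda$ if and only if appending the row $m$ leaves the index
unchanged. So it suffices to use a bounded number of questions of the
form ``is $m$ in $\Lambda$?''.

\smallskip
{\it The algorithm.} To each subgroup $H$ with
$H^*\cap\Delta\ne\emptyset$ assign, independently of the input, a point
$p\in H^*\cap\Delta$, a number $\varepsilon\in(0,1/2)$ such that the cube
$\|t-p\|_\infty<\varepsilon$ lies in $\Delta$, and a positive integer $R$
such that
$$
\cos^{2R}\pi\varepsilon<(2R+1)^{-k}.
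$$
Start with $H=0$ and repeat the following step. If $H^*$ misses $\Delta$,
answer ``no''. Otherwise look for $m\in\Lambda\setminus H$ with
$\|m\|_\infty\le R$. If there is one, replace $H$ by $H+\Z m$. If there
is none, answer ``yes''.

\smallskip
{\it The bound.} The sequences of subgroups that can arise in this way
form a tree in which every node has finitely many successors. The tree
has no infinite branch, because ascending chains of subgroups of $\Z^k$
stabilize. By K\"onig's lemma it is finite. It depends only on $k$ and
can be computed in advance, since $H^*\cap\Delta$ is described by
finitely many systems of rational linear equations and inequalities. A
run of the algorithm therefore consists of a bounded number of membership
questions.

\smallskip
{\it Correctness.} At all times $H\subset\Lambda$, so
$\Lambda^*\subset H^*$ and the answer ``no'' is correct. Suppose that the
answer is ``yes'', and consider
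$$
f(t)=\prod_{j=1}^k\cos^{2R}\pi(t_j-p_j)
=\sum_{m\in\Z^k,\ \|m\|_\infty\le R}c_m\,e^{2\pi i\langle m,\,t-p\rangle}.
$$
The coefficients $c_m=\prod_j4^{-R}\binom{2R}{R+m_j}$ are positive and
have sum $1$, and $c_0$ is the largest. So $c_0\ge(2R+1)^{-k}$. Average
$f$ over the finite group $\Lambda^*/\Z^k$. Only the terms with
$m\in\Lambda$ survive. These $m$ lie in $H$, so $\langle m,p\rangle\in\Z$
and each term contributes $c_m$. Hence some $t\in\Lambda^*$ satisfies
$f(t)\ge c_0>\cos^{2R}\pi\varepsilon$. Then each $t_j-p_j$ is at distance
less than $\varepsilon$ from an integer. A translate of $t$ by a vector
of $\Z^k\subset\Lambda^*$ therefore lies in $\Delta$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{count}}

We reject the candidate as soon as one of the following checks fails.

\smallskip
{\it Stage 1: neighbours.} Under 1) and 2) the polygons have twice as
many sides as $D$ has edges. So we check that there are at most $2N$
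sides and at most $N$ gluings. We then check that each side either
belongs to exactly two polygons and is not glued, or belongs to one
polygon and is glued to exactly one other such side. Comparing the sides
in pairs takes $O(N^2)$ operations and yields all neighbours.

\smallskip
{\it Stage 2: conditions $3)$ and $5)$.} Let $a,b,c$ be three vertices of
a polygon $F$, and put $\nu=(b-a)\times(c-a)$. Condition~3) says that
$\langle\nu,a\rangle\ne0$; the integer distance itself is
$|\langle\nu,a\rangle|/\gcd(\nu)$. We have
$\ell_F(x)=\langle\nu,x\rangle/\langle\nu,a\rangle$. The inequality in 5)
need only be checked at one vertex of $F$ outside $E$. This stage takes
$O(N)$ operations.

\smallskip
{\it Stage 3: condition $4)$.} Cut each polygon into triangles by the
diagonals from one vertex. Condition~4) holds if and only if
Lemma~\ref{simplex} gives the answer ``no'' for each of the seven
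nonempty sets of vertices of each triangle. This takes $O(N)$ operations.

\smallskip
{\it Stage 4: conditions $1)$ and $2)$.} Theorem~\ref{local} now applies
to the $\Gamma$-images of the polygons. So the polygons are faces of
sails, and two of them can meet only in a common vertex or side. What
remains of 1) and 2) is thus a question about two abstract cell
complexes, $\overline D$ and $T$, with $O(N)$ incidences. By the
classification of surfaces, a disk and a torus are recognized from the
vertex links, connectedness, orientability and the Euler characteristic.
These checks and the comparison of the cells with the members of $D$ take
$O(N^2)$ operations.

\smallskip
Conditions 6) and 7) need no test, by Theorem~\ref{correct}. Greatest
common divisors occur only in Stages~2 and~3. \qed

\begin{remark}
The constant given by Lemma~\ref{simplex} is computable, but we have not
tried to make it small. For practical work with $n=2$, the explicit list
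in~\cite{Pyr} remains the more convenient way to perform Stage~3.
\end{remark}

\subsection{On the multidimensional case}

Fix any $n$. Suppose that we are given finitely many $n$-dimensional
integer polytopes and, for each side, a proposed neighbour among their
$\Gamma$-images. Then (a), (b), (c) can be tested in a number of
operations polynomial in the total number of vertices. For (a) and (c)
one evaluates determinants. For (b), by Carath\'eodory's theorem, one
applies Lemma~\ref{simplex} to all linearly independent sets of vertices
of each polytope. Hence the lack of a classification of
higher-dimensional faces, pointed out in~\cite[Section~1]{Kar}, does not
obstruct the verification of a sail.

\section{An example of the verification of a sail}

We recover the family of~\cite[Theorem~5.1]{Kar}, whose parameters are
$a=\alpha-2$ and $b=\beta-1$. For integers $\alpha\ge2$, $\beta\ge1$ put
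$$
A=\begin{pmatrix}0&1&0\\0&0&1\\1&\alpha-\beta&-\alpha\beta\end{pmatrix},
\qquad X=A^{-2},\qquad Y=A^{-2}(I-\beta A).
$$
The characteristic polynomial
$\lambda^3+\alpha\beta\lambda^2+(\beta-\alpha)\lambda-1$ is positive at
$\pm1$ and negative at $0$. So it is irreducible and has three real
roots, two of them negative. Since $\det(I-\beta A)=1$, it follows that
$X,Y\in\Gamma$. Put $v_{i,j}=X^iY^j(1,0,\alpha)$. Then
$$
v_{0,1}=(0,0,1),\qquad v_{1,0}=(\beta^2,\beta,1),\qquad
v_{1,1}=(\beta-\alpha,1,0).
$$
Consider the triangles $F=v_{0,0}v_{1,0}v_{0,1}$ and
$G=v_{1,0}v_{0,1}v_{1,1}$. Let $\F$ consist of their images under all
operators $X^iY^j$.

\smallskip
{\it Condition} (a). In the standard coordinates $x,y,z$ we have
$$
\ell_F=z+(\alpha-1)(\beta y-x),\qquad \ell_G=z+(\beta y-x)/\alpha.
$$

{\it Condition} (b). The pyramid $\widehat F$ is empty because $\ell_F$
has integer coefficients. Suppose that
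$t_1v_{0,1}+t_2v_{1,0}+t_3v_{1,1}$ is an integer point, with $t_i\ge0$
and $t_1+t_2+t_3<1$. Its coordinate $z=t_1+t_2$ must vanish, and then so
must $y=t_3$. Hence $\widehat G$ is empty.

\smallskip
{\it Condition} (c). We evaluate each form at the remaining vertices of
the three adjacent triangles:
\begin{align*}
\ell_F(v_{1,1})&=\alpha(\alpha-1), &
\ell_G(v_{0,0})&=\alpha-1/\alpha,\\
\ell_F(v_{-1,1})&=1+\beta(\alpha\beta-1), &
\ell_G(v_{2,0})&=1+\beta(\beta-1/\alpha),\\
\ell_F(v_{1,-1})&=1+\beta, &
\ell_G(v_{0,2})&=1+\beta/\alpha.
\end{align*}
All six values exceed $1$.

\smallskip
The union of the triangles of $\F$ is connected, so by
Theorem~\ref{local} it is the sail containing $(0,0,1)$. No computation
of units is needed. For $g\in\Gamma$ the face $gF$ has an integer form
$\ell_{gF}$, so it is not an image of $G$. It therefore equals some
$X^iY^jF$, and $g=X^iY^j$ by~(S3). Thus $X,Y$ is a basis of $\Gamma$, and
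the vertex $v_{0,0}$, the three sides of $F$, and the triangles $F$ and
$G$ form a fundamental domain.

\end{document}
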